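\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\ske}{\mathrm{ske}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\stage}[1]{\par\smallskip\noindent$\bullet$ \textit{Stage #1}}

\title{Common-Face Embeddings of Planar Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The common-face embedding problem takes a planar graph $G$ and families
$\CC_1,\ldots,\CC_q$ of vertex sets. It asks for an embedding of $G$ in
which, for each $i$, a single face touches all the sets of $\CC_i$. Chen,
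He and Kao proved that if every set induces a connected subgraph, then the
problem is solvable in $O(I\log I)$ time, where $I$ is the input size. We
give a short proof of their theorem. The proof also lowers the running time
to $O(I)$, which answers a question that they raised.
\end{abstract}

\section{Introduction}\label{sec:intro}

A planar graph may have exponentially many embeddings, and applications
often call for one that keeps certain parts of the graph next to each other.
Chen, He and Kao \cite{CHK} formalized one such requirement, motivated by
map reconstruction and VLSI layout. Say that a face \emph{meets} a vertex
set $U$ if a vertex of $U$ lies on its boundary. A \emph{witness} of a
family $\CC$ of vertex sets is a face that meets every set in $\CC$. An
embedding \emph{satisfies} a sequence $\MM$ of families if each of them has
a witness.

\begin{problem}[the common-face embedding (CFE) problem]\leavevmode
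\begin{itemize}
\item \textbf{Input}: A planar graph $G$, with families
$\MM=\CC_1,\ldots,\CC_q$ of subsets of $V(G)$.
\item \textbf{Output}: An embedding of $G$ with a witness of each $\CC_i$,
or ``no'' if no embedding satisfies $\MM$.
\end{itemize}
\end{problem}

Chen, He and Kao showed that deciding whether such an embedding exists is
NP-complete. Their main theorem solves the problem in $O(I\log I)$ time on
inputs of size $I$ in which every set induces a connected subgraph, and they
asked whether linear time is possible. We prove the theorem with the bound
$O(I)$. Three changes make the proof short.
\begin{enumerate}
\item For a fixed embedding, we test the faces one by one with counters.
Grouping the faces by their most frequently used vertex makes this take
linear time. This replaces the two recursions on simplified graphs in
\cite[\S3]{CHK}.
\item The witness of a family must run along a certain subtree of a
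decomposition tree of $G$, the \emph{core} of the family. Families whose
cores share a three-edge path have the same witness and can be merged. The
cores then have linear total size and can be written out. This one lemma
serves for components, blocks and triconnected components. It replaces the
splay trees, the union-find structure and the bottom-up invariants of
\cite[\S\S5--6]{CHK}.
\item With the cores written out, each triconnected component is examined
on its own. One system of parity equations then makes the choices agree.
\end{enumerate}

Several ideas come from earlier work. From \cite{CHK} we keep the order of
decomposition, the use of planar sparsity for a fixed embedding, the
labelled graphs that decide which families to unite at a cut vertex or
between components, and the adjacency graph at a P-node. Our equations
extend their bipartiteness test at S-nodes. Haeupler, Jampani and Lubiw
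\cite{HJL} used a global system of Boolean equations on flips to test
simultaneous planarity with a biconnected common graph; Angelini et al.\
\cite{ADFPR} treated that problem with SPQR-trees. The counting in
Lemma~\ref{lem:fixed} is a weighted form of an argument of Chiba and
Nishizeki \cite{CN}. Walking up a tree until a marked node is reached, as in
Lemma~\ref{lem:core}, is familiar from chain decompositions \cite{Schmidt}.
No result of these papers is assumed below.

The case of singleton sets has been studied under the name \emph{partial
planarity}. Schaefer \cite{Schaefer} solved it in polynomial time. Da Lozzo
and Rutter \cite{DR} gave a linear-time algorithm, formulated for pairs of
vertices that must share a face. We know of no earlier linear-time algorithm
for arbitrary connected sets.

Section~\ref{sec:basic} states the theorem. Sections~\ref{sec:fixed}
and~\ref{sec:core} treat fixed embeddings and cores.
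Section~\ref{sec:reduce} reduces the theorem to biconnected graphs, and
Section~\ref{sec:bicon} solves that case. Section~\ref{sec:open} lists two
questions.

\section{Basics and the main result}\label{sec:basic}

\subsection{Basic definitions}

Graphs are embedded on the sphere, and faces are open regions. A vertex or
edge is \emph{on} a face if it belongs to the boundary of that face. We
write $|G|$ for the number of vertices and edges of $G$, $|\MM|$ for the sum
of the sizes of all sets in all families, and $I=|G|+|\MM|$. Different
occurrences of a set count as different sets. To \emph{merge} families is to
replace them by one family consisting of all their sets.

An empty family can be discarded and an empty set forces the answer ``no'',
so we assume that neither occurs. We also assume that $G$ is simple. Indeed,
loops and parallel copies of edges can be removed, and later redrawn close
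to their vertex or edge, without any face losing a vertex.

Besides the SPQR decomposition (Fact~\ref{fact:spqr}), we use the following
standard results.

\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item An embedding of a planar graph \cite{CNAO} and the blocks of a
multigraph \cite{Tarjan} can be found in linear time. After linear
preprocessing of a rooted tree, a least common ancestor can be found in
constant time \cite{HaT}.
\item A simple triconnected planar graph has one embedding up to reflection.
In it, the boundaries of two distinct faces are disjoint or intersect in a
single vertex or a single edge (see \cite{MT}). Hence two vertices are on at
most two common faces, and two edges are on at most one.
\end{enumerate}
\end{fact}

The model of computation is the unit-cost RAM. Records are grouped,
renumbered and cleared of duplicates by radix sorting, done at once for all
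nodes of the tree at hand.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The CFE problem is solvable in $O(I)$ time on all inputs in which each set
induces a connected subgraph of $G$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:reduce} reduces the claim to biconnected graphs, and
Theorem~\ref{thm:bicon} proves it for them.
\end{proof}

Except in \S\ref{sec:fixed}, all input sets are assumed to induce connected
subgraphs.

\section{Solving the case where the embedding is fixed}\label{sec:fixed}

If a vertex belongs to all sets of a family, then every face at that vertex
is a witness. So, by Fact~\ref{fact:basic}, the next lemma already solves
the CFE problem for triconnected graphs.

\begin{lemma}\label{lem:fixed}
Let $H$ be a biconnected plane graph in which any two vertices are on at
most two common faces. Let $\NN$ be a sequence of families of vertex sets of
$H$. In $O(|H|+|\NN|)$ total time we can find, for each family, either a
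vertex common to all its sets or the list of all its witnesses.
\end{lemma}
\begin{proof}
Let the \emph{weight} $\omega(v)$ be the number of sets in $\NN$ that
contain $v$, so that $\sum_v\omega(v)=|\NN|$. For each face $f$, fix a
vertex $h(f)$ of maximum weight on $f$.

We maintain a vertex set $X$, initially empty. For each set $U$ we store
$|U\cap X|$, and for each family we store the number of its sets that are
disjoint from $X$. The family is \emph{covered} when this number is zero.
Inserting $v$ into $X$ or deleting it takes $O(1+\omega(v))$ time, including
the time to notice which families become covered. For each vertex $h$ in
turn, do the following.
\begin{enumerate}
\item Insert $h$, and report $h$ for each family that becomes covered.
\item For each face $f$ with $h(f)=h$, insert the other vertices of $f$,
report $f$ for each family that becomes covered, and delete these other
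vertices again.
\item Delete $h$.
\end{enumerate}
If the sets of a family have a common vertex, Step 1 finds it. Otherwise no
single vertex covers the family, and Step 2 reports exactly its witnesses.

To bound the time, draw inside each face $f$ an edge from $h(f)$ to every
other vertex of $f$. These edges form a planar multigraph $L$ with
multiplicities at most two, so any $k$ vertices span at most $6k$ edges of
$L$. Let $V_t=\{v\mid\omega(v)\ge t\}$. Apart from $O(|H|+|\NN|)$, the time
is proportional to
\[
\sum_f\ \sum_{v\text{ on }f,\ v\ne h(f)}\omega(v)
=\sum_{uv\in E(L)}\min\{\omega(u),\omega(v)\}
=\sum_{t\ge1}|E(L[V_t])|
\le 6\sum_{t\ge1}|V_t|=6|\NN|.\qedhere
\]
\end{proof}

\section{Computing cores in a decomposition tree}\label{sec:core}

Let $T$ be a \emph{tree decomposition} of $G$. That is, each node $\mu$ of
the tree $T$ has a set $\bag(\mu)\subseteq V(G)$, adjacent vertices share a
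bag, and the nodes whose bags contain a vertex $v$ induce a nonempty subtree
$T_v$. We assume that $T$ and its bags have total size $O(|G|)$. For a set
$U$ in $\MM$, let $T_U$ be the union of the trees $T_v$ with $v\in U$. Since
$U$ is connected, $T_U$ is a subtree. By definition, if an edge belongs to
$T_U$, then some vertex of $U$ is in the bags at both its ends.

Let $e$ be an edge of $T$. We use four notions.
\begin{enumerate}
\item The edge $e$ \emph{splits} a family $\CC$ if $T_U$ and $T_{U'}$ lie in
different components of $T-e$ for some $U,U'\in\CC$.
\item A face $F$ of an embedding of $G$ \emph{crosses} $e$ if $T_u$ and
$T_{u'}$ lie in different components of $T-e$ for some vertices $u,u'$ on
$F$.
\item A \emph{core} of $\CC$ is a subtree $K$, possibly a single node, that
intersects $T_U$ for every $U\in\CC$ and all of whose edges split $\CC$. The
\emph{home} of $U$ is a chosen node of $K\cap T_U$.
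\item $T$ is \emph{narrow} if, for every embedding of $G$ and every
three-edge path of $T$, at most one face crosses all three edges.
\end{enumerate}
Since $T_u\subseteq T_U$ for $u\in U$,
\begin{equation}\label{eq:cross}
\text{a witness of $\CC$ crosses every edge of a core of $\CC$.}
\end{equation}

\begin{lemma}\label{lem:core}
Let $T$ be narrow. In $O(I)$ time we can merge some families of $\MM$,
without changing the set of satisfying embeddings, and list a core and the
homes for every resulting family. In particular, these cores have total size
$O(I)$.
\end{lemma}
\begin{proof}
Root $T$, and count each node among its own ancestors. Let $r(U)$ be the
highest node of $T_U$. It is the highest of the roots of the trees $T_v$
with $v\in U$, so all $r(U)$ can be found in $O(I)$ time.

\stage{C1} chooses the homes. For a family $\CC$, pick $U_0\in\CC$ such that
$\rho=r(U_0)$ has maximum depth. Let the home of each $U\in\CC$ be the node
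of $T_U$ nearest to $\rho$. This is the deepest ancestor of $\rho$ in $T_U$
if there is one, and $r(U)$ otherwise. One depth-first traversal of $T$
finds the homes for all families in $O(I)$ time. It keeps, for each vertex
$v$, a stack of the ancestors of the current node whose bags contain $v$. On
reaching $\rho$, it reads the top of the stack for each $v\in U\in\CC$.

Let $K(\CC)$ be the union of the paths from $\rho$ to the homes; we do not
list it yet. We claim that it is a core. Let $e$ be an edge on the path from
$\rho$ to the home of $U$. Then $T_U$ lies in the component of $T-e$ that
avoids $\rho$. If $e$ belonged to $T_{U_0}$, this component would consist of
proper descendants of $\rho$, and $r(U)$ would be deeper than $\rho$. So
$T_{U_0}$ lies in the other component, and $e$ splits $\CC$.

\stage{C2} walks along the cores. Cut each path from $\rho$ to a home at the
least common ancestor of its ends. Over all families, this gives $O(I)$
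paths, each running from a node up to an ancestor and each known by its two
ends. Process them in order of nondecreasing depth of the upper end. Call a
node of a path $Q$ \emph{low} if at least three edges of $Q$ lie above it.
Walk up $Q$ from its lower end, marking its low nodes with $Q$. On reaching
a low node already marked with a path $Q'$, stop, and \emph{link} the
families of $Q$ and $Q'$.

Each node is marked at most once, and a walk that marks $k$ nodes has at
most $k+2$ edges. So the walks take $O(I)$ time. When a walk stops early,
the upper end of $Q'$ is at least as high as that of $Q$. Hence $Q'$
contains the unwalked part of $Q$, which has at least three edges. This has
two consequences, where a \emph{group} means a connected component of the
graph of links.
\begin{enumerate}
\item[(a)] The cores of two linked families share a three-edge path.
\item[(b)] By induction on the processing order, every path $Q$ is covered
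by the walks made for the families in its group.
\end{enumerate}

\stage{C3} merges each group into one family and keeps the homes. By (b),
the union of the walks of a group equals the union of its cores, so we can
list all these unions in $O(I)$ time. By (a), each union is a subtree. It is
a core of the merged family, because an edge that splits a member of the
group also splits the merged family.

In an embedding that satisfies $\MM$, the witnesses of linked families
coincide, by (a), \eqref{eq:cross} and narrowness. So each merged family has
a witness. Conversely, a witness of a merged family is a witness of each
member of its group.
\end{proof}

We can also intersect every set with the bag of its home in $O(I)$ total
time, by grouping the sets by home and marking one bag at a time.

\section{Reducing Theorem~\ref{thm:main} to the case where $G$ is
biconnected}\label{sec:reduce}

Two cases are handled together.
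\begin{itemize}
\item If $G$ is disconnected, its \emph{pieces} are its components. There is
one \emph{joint}, whose bag is empty, and $T$ is the star that connects the
joint to the pieces.
\item If $G$ is connected and has a cut vertex, its \emph{pieces} are its
blocks. The \emph{joints} are the cut vertices $w$, with $\bag(w)=\{w\}$,
and $T$ connects each joint to the blocks that contain it.
\end{itemize}
The bag of a piece is its vertex set. In both cases $T$ is a tree
decomposition of size $O(|G|)$.

\begin{lemma}\label{lem:cycle}
Let $B_1,\ldots,B_k$, $k\ge2$, be distinct pieces adjacent to a joint $w$,
and put $B_{k+1}=B_1$. Suppose that in an embedding of $G$, the face $F_i$
crosses $wB_i$ and $wB_{i+1}$ for each $i$. Then $F_1=\cdots=F_k$.
\end{lemma}
\begin{proof}
Let $A_i$ be the component of $G-\bag(w)$ that contains $B_i-\bag(w)$. The
$A_i$ are distinct, and a face that crosses $wB_i$ has a vertex of $A_i$ on
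its boundary. So any two consecutive terms of the cyclic sequence
$A_1,F_1,A_2,F_2,\ldots,A_k,F_k$ have a connected union on the sphere.

Suppose that $F_i\ne F_j$. Then some cycle $Z$ of $G$ separates them.
(The edges with $F_i$ on exactly one side decompose into cycles, and a
generic curve from $F_i$ to $F_j$ crosses these edges an odd number of
times.) The cycle $Z$ lies in one piece, so it intersects at most one of
$A_1,\ldots,A_k$. Omit that term, if any, from the sequence. The union of
the remaining terms is connected, avoids $Z$, and contains $F_i$ and $F_j$.
This is a contradiction.
\end{proof}

Every three-edge path of $T$ has a joint as an inner node, so the case $k=2$
shows that $T$ is narrow. The reduction has three stages.

\stage{J1} applies Lemma~\ref{lem:core}; from now on $\MM$ denotes the
merged sequence. The bag of a joint is contained in the bag of each of its
neighbours, so we can arrange that all homes are pieces. Namely, a core that
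consists of one joint is moved, with its homes, to any neighbour, and any
other home at a joint is moved to a neighbour within the core.

\stage{J2} builds a multigraph $H_w$ for each joint $w$. Its vertices are
the pieces adjacent to $w$. For each family $\CC$ whose core contains $w$,
connect the neighbours of $w$ in that core by a path, in any order, with
edges labelled $\CC$. Call two families related if they label edges in the
same block of some $H_w$. A \emph{class} is a class of the equivalence
relation that this generates.

\stage{J3} forms a family $\DD[B]$ for each class $\DD$ and each piece $B$
in the core of some family of $\DD$. It consists of
\begin{enumerate}
\item the set $U\cap V(B)$, for each set $U$ with home $B$ in a family of
$\DD$;
\item the set $\{w\}$, for each cut vertex $w$ such that $wB$ is in the core
of a family of $\DD$.
\end{enumerate}
Let $\MM[B]$ be the sequence of the families $\DD[B]$. Its sets are
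connected, since a path with both ends in a piece stays in that piece. By
Lemma~\ref{lem:core}, the stages take $O(I)$ time, and the instances
$(B,\MM[B])$ have total size $O(I)$.

\begin{lemma}\label{lem:pieces}
The instance $(G,\MM)$ has a solution if and only if every $(B,\MM[B])$ has
one. Solutions for the pieces can be combined into a solution for $G$ in
$O(I)$ time.
\end{lemma}
\begin{proof}
$(\Longrightarrow)$ Fix an embedding and a witness of each family. Two edges
in one block of $H_w$ lie on a common cycle, possibly of length two. So by
\eqref{eq:cross} and Lemma~\ref{lem:cycle}, all families in a class $\DD$
have the same witness $F$. Restrict the embedding to $B$, and let $f$ be the
face of $B$ that contains $F$. We show that $f$ is a witness of $\DD[B]$.

If a path of $G$ starts on $F$, and $v$ is its first vertex in $B$, then $v$
is on $f$. Indeed, $F$ together with the part of the path before $v$ is
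connected, avoids $B$, and has $v$ in its closure. For a set $U$ with home
$B$, apply this to a path within $U$ from a vertex on $F$ to $B$. It follows
that $f$ meets $U\cap V(B)$. For a set $\{w\}$ of the second kind, $F$
crosses $wB$. So some vertex $u$ on $F$ has $T_u$ on the $w$-side of $wB$. A
path from $u$ to $B$ first reaches $B$ at $w$, and so $w$ is on $f$.

$(\Longleftarrow)$ Draw each piece $B$ on its own sphere, with a witness
$f(\DD,B)$ of each $\DD[B]$. For each joint $w$, take a maximal spanning
forest of $H_w$ and extend it by unlabelled edges to a tree $S_w$ on
$V(H_w)$. Since $T$ is a tree, the $S_w$ together form a tree on all the
pieces.

Process the edges of this tree in any order. When an edge $BB'$ of $S_w$ is
processed, $B$ and $B'$ are on different spheres, and we select one face on
each. If the edge has a label in the class $\DD$, select the current faces
that have absorbed $f(\DD,B)$ and $f(\DD,B')$. If $w$ is a cut vertex, its
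copies in $B$ and $B'$ are on these faces by Stage J3. For an unlabelled
edge, select any two faces with this last property. Redraw the second
drawing with its selected face outside, place it in the selected face of the
first, and identify the two copies of $w$ if $w$ is a cut vertex. The two
selected faces fuse, and all other faces keep their boundaries. In the end
we have an embedding of $G$.

Let $\CC$ be a family in the class $\DD$, and let $BB'$ be an edge of some
$H_w$ labelled $\CC$. Either this edge is in the forest, or it closes a
cycle with forest edges, whose labels then all belong to $\DD$. In both
cases $f(\DD,B)$ and $f(\DD,B')$ have been fused. The edges labelled $\CC$
connect all the pieces in the core of $\CC$. So one face has absorbed
$f(\DD,B)$ for all these pieces. It meets each $U\in\CC$ in the home of $U$,
and is a witness of $\CC$.

For the time bound, one scan of the edges at each cut vertex finds a corner
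of every face to be selected there. Each fusion then splices two cyclic edge
lists at these corners or, for the empty joint, just records that two faces
are fused. A graph search over the fused pairs identifies the final faces.
\end{proof}

\begin{theorem}\label{thm:reduce}
If Theorem~\ref{thm:main} holds for biconnected graphs with at least three
vertices, then it holds for all graphs.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:pieces} once to pass to components and once more to pass
to blocks. A connected simple graph with at most two vertices has a single
face, which is a witness of every family.
\end{proof}

\section{Solving the case where $G$ is biconnected}\label{sec:bicon}

In this section $G$ is biconnected and has at least three vertices.

\begin{theorem}\label{thm:bicon}
Theorem~\ref{thm:main} holds for such graphs $G$.
\end{theorem}

We recall the decomposition in \S\ref{sec:spqr}, express the problem by
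local conditions in \S\ref{sec:local}, and give the algorithm and its
analysis in \S\S\ref{sec:alg}--\ref{sec:ana}.

\subsection{SPQR decompositions}\label{sec:spqr}

We use the unrooted form of the decomposition, without Q-nodes.

\begin{fact}[see \cite{HoT,DT,GM}]\label{fact:spqr}
In $O(|G|)$ time one can construct a tree $T$ and a planar multigraph
$\ske(\mu)$, the \emph{skeleton}, for each node $\mu$, with the following
properties.
\begin{enumerate}
\item The skeletons have total size $O(|G|)$, and their vertex sets are the
bags of a tree decomposition of $G$ on $T$.
\item Each skeleton is a cycle (an S-node), a bundle of at least three
parallel edges (a P-node), or a simple triconnected graph on at least four
vertices (an R-node). No two S-nodes are adjacent.
\item Each edge $e=\mu\nu$ of $T$ has its own \emph{virtual edge}, also
called $e$, with one copy in $\ske(\mu)$ and one in $\ske(\nu)$. Its two
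ends, the \emph{poles} of $e$, form $\bag(\mu)\cap\bag(\nu)$.
\item The embeddings of $G$ are exactly those obtained by embedding each
skeleton, gluing along the virtual edges, and deleting these edges. If the
two copies of $e$ are directed oppositely, then gluing along $e$ fuses the
faces on their left, and fuses the faces on their right.
\end{enumerate}
\end{fact}

Fix such directions. For a skeleton face $f$ and a virtual edge $e$ on $f$,
let $\side(f,e)$ be $0$ if $f$ is to the left of $e$, and $1$ otherwise. In
an embedding of $G$, the \emph{parts} of a face $F$ are the skeleton faces
that were fused to form it. A vertex is on $F$ if and only if it is on a
part of $F$.

\begin{lemma}\label{lem:parts}
Let $F$ be a face in an embedding of $G$.
\begin{enumerate}
\item The nodes at which $F$ has a part form a subtree $T_F$. There is one
part at each of these nodes, and the parts at the ends of an edge $e$ of
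$T_F$ are fused along $e$.
\item If $F$ crosses $e$, then $e$ is an edge of $T_F$.
\end{enumerate}
Moreover, $T$ is narrow.
\end{lemma}
\begin{proof}
Statement 1. Any two parts of $F$ are joined by a sequence of distinct
parts, each fused to the next. A skeleton face is fused to at most one face
along any given virtual edge. So the sequence traces a walk in $T$ that
never turns back, that is, a path. The statement follows.

Statement 2. $T_F$ intersects $T_u$ for every vertex $u$ on $F$, so it has
nodes on both sides of $e$.

Finally, one of the two inner nodes of a three-edge path is a P-node or an
R-node $\mu$. If $F$ crosses the three edges, then two specified virtual
edges are on its part at $\mu$. At most one face of $\ske(\mu)$ has this
property, and that face determines $F$.
\end{proof}

\subsection{Local solutions}\label{sec:local}

Apply Lemma~\ref{lem:core} to $T$, and let $\MM$ denote the merged sequence.
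A family $\CC$ \emph{visits} the nodes of its core. Its \emph{ports} at such
a node $\mu$ are the edges of its core incident to $\mu$, regarded as
virtual edges of $\ske(\mu)$. A \emph{local witness} of $\CC$ at $\mu$ is a
face of an embedding of $\ske(\mu)$ that has all these ports on its boundary
and meets every $U\in\CC$ whose home is $\mu$.

A \emph{local solution} at $\mu$ is an embedding of $\ske(\mu)$ with a local
witness $f$ of each family $\CC$ that visits $\mu$. It assigns the value
$x(\CC,e)=\side(f,e)$ to each port $e$ of $\CC$. Thus each $x(\CC,e)$ is
assigned at both ends of $e$.

\begin{lemma}\label{lem:local}
Some embedding of $G$ satisfies $\MM$ if and only if there are local
solutions, one at each node, that agree on every $x(\CC,e)$.
\end{lemma}
\begin{proof}
$(\Longrightarrow)$ Take the skeleton embeddings that yield the satisfying
embedding. Let $F$ be a witness of $\CC$. By \eqref{eq:cross} and
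Lemma~\ref{lem:parts}(2), all edges of the core of $\CC$ are in $T_F$. Let
$\CC$ visit $\mu$.

\emph{Case 1}: $\mu\in T_F$. Choose the part $f$ of $F$ at $\mu$. All ports
are on $f$. Let $U\in\CC$ have home $\mu$. Some part of $F$ meets $U$. If
that part is at a node $\nu\ne\mu$, then $T_F$ and $T_U$ both contain $\mu$
and $\nu$, and hence the first edge $e$ of the path from $\mu$ to $\nu$. So
$e$ is on $f$, and $U$ contains a pole of $e$. Thus $f$ meets $U$ in any
case.

\emph{Case 2}: $\mu\notin T_F$. Then the core is the single node $\mu$, and
there are no ports. For each $U\in\CC$, the tree $T_U$ contains $\mu$ and
intersects $T_F$, so it contains the first edge $e$ of the path from $\mu$
to $T_F$. Hence each $U$ contains a pole of $e$. Choose either face at $e$.

The chosen local witnesses agree by Lemma~\ref{lem:parts}(1).

$(\Longleftarrow)$ Glue the embedded skeletons. The local witnesses of $\CC$
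at adjacent nodes of its core are fused, so all of them are parts of one
face. This face meets each $U\in\CC$, because its part at the home of $U$
does.
\end{proof}

\subsection{The CFE algorithm}\label{sec:alg}

A family with a port $e$ has at most two local witnesses in any embedding of
$\ske(\mu)$, since only two faces are incident to $e$. All remaining choices
are therefore binary, and the algorithm has three stages.

\stage{B1} finds, at each node $\mu$, a \emph{reference} local solution. For
each family with a port, it also determines whether there are one or two
local witnesses. If some node has no local solution, it outputs ``no''.

\emph{$\mu$ is an S-node or an R-node.} The embedding is unique up to
reflection; fix one. Subdivide each virtual edge $e$ by a new vertex $m_e$.
Any two vertices are on at most two common faces: a cycle has only two
faces, each $m_e$ is on only two faces, and Fact~\ref{fact:basic}(2) covers
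the other pairs. For each $\CC$ that visits $\mu$, form the family of the
sets $\{m_e\}$ for its ports $e$ and $U\cap\bag(\mu)$ for its sets $U$ with
home $\mu$. Lemma~\ref{lem:fixed} gives the required information. (If it
returns a common vertex and $\CC$ has a port $e$, then that vertex is $m_e$,
and both faces at $e$ are local witnesses.)

\emph{$\mu$ is a P-node.} An embedding is a cyclic order of the parallel
edges. Both vertices are on every face, so only the ports matter. A family
with no port can use any face, and a family with one port has two local
witnesses. A family with two ports has one local witness if they are
consecutive, and none otherwise. A family with more ports has none. Let
$A_\mu$ be the simple graph on the edges of $\ske(\mu)$ that joins the two
ports of each two-port family. A cyclic order that makes all these pairs
consecutive exists if and only if $A_\mu$ is a disjoint union of paths or
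one cycle through all its vertices. If so, fix such an order.

\stage{B2} writes equations modulo 2. Let $\CC$ have a port at $\mu$, and
let $f$ be its reference local witness. For each port $e$ of $\CC$ at $\mu$,
write
\begin{equation}\label{eq:parity}
x(\CC,e)=\side(f,e)+z(\CC,\mu).
\end{equation}
Here $\side(f,e)$ is a constant read from the reference embedding, and
$z(\CC,\mu)$ stands for the following variable.
\begin{enumerate}
\item If $\CC$ has two local witnesses at $\mu$, it is a variable private to
the pair $(\CC,\mu)$.
\item Otherwise, if $\mu$ is an S-node or an R-node, it is a variable
$z_\mu$ shared by all such families.
\item Otherwise, it is a variable $z_{\mu,Y}$, where $Y$ is the component of
$A_\mu$ that contains the two ports.
\end{enumerate}

\stage{B3} solves the equations of all nodes together. If they are
inconsistent, it outputs ``no''. Otherwise it turns a solution into local
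solutions by Lemma~\ref{lem:parity} below, and glues them as in
Lemma~\ref{lem:local}.

\subsection{Correctness and analysis}\label{sec:ana}

\begin{lemma}\label{lem:parity}
The assignments made by the local solutions at $\mu$ are exactly those
obtained from the equations \eqref{eq:parity} of $\mu$ by giving values to
their $z$-variables.
\end{lemma}
\begin{proof}
Suppose that a family with a port has two local witnesses in the reference
embedding. Then it has two in every embedding of $\ske(\mu)$, and they lie
on opposite sides of each of its ports. They give the reference values and
their complements, and either can be chosen regardless of the other
families. This is the private variable.

For each other family with a port, the embedding determines the local
witness. At an S-node or an R-node, the only choice is whether to reflect
the reference embedding, which exchanges left and right at all ports. This
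is the variable $z_\mu$.

At a P-node, consider the cyclic orders that make all adjacent pairs of
$A_\mu$ consecutive. In such an order, each component $Y$ that has an edge
runs either in its reference direction or in the reverse direction. Every
combination of directions occurs: paths can be concatenated in any
directions, and a spanning cycle is the only component. Reversing $Y$
exchanges left and right at the ports of exactly those two-port families
whose ports lie in $Y$. This is the variable $z_{\mu,Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicon}]
Different nodes have different $z$-variables. By Lemma~\ref{lem:parity}, the
system is therefore solvable if and only if there are local solutions that
agree. By Lemma~\ref{lem:local}, the algorithm is correct.

The work at a node $\mu$, including the recovery of its local solution, is
linear in the size of $\ske(\mu)$, the number of visiting families and their
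ports, and the sizes of the sets with home $\mu$. By Fact~\ref{fact:spqr}
and Lemma~\ref{lem:core}, these quantities sum to $O(I)$. There are $O(I)$
equations, and each says that two variables are equal or that they differ. A
graph search solves them in $O(I)$ time: set one variable in each connected
component to $0$, propagate, and check. Finally, gluing along a virtual edge
splices the cyclic edge lists at its two poles, and a graph search over the
fused skeleton faces identifies the witnesses. The total time is $O(I)$.
\end{proof}

\section{Directions for further research}\label{sec:open}

The running time in Theorem~\ref{thm:main} is optimal, but the algorithm
still builds the SPQR decomposition. It would be interesting to know whether
the constraints can instead be enforced during a single run of a planarity
test. Also, Lemmas~\ref{lem:fixed} and~\ref{lem:core} both need all families
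in advance. We do not know whether the same total time is possible when the
families arrive one at a time and an answer is required after each.

\end{document}
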